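\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\KK}{\mathbb K}
\newcommand{\MB}{\mathcal B}
\newcommand{\MG}{\mathcal G}

\begin{document}

\title{Short Proofs for Multi-Rees Algebras of Strongly Stable Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kara, Lin and Sosa Castillo proved that the multi-Rees algebra of equigenerated strongly stable ideals is of fiber type. For two ideals with two quadric Borel generators each, they also found a quadratic Gr\"obner basis for the special fiber, and deduced that the multi-Rees algebra is Koszul. We give short, self-contained proofs of both theorems, with the same Gr\"obner bases. The first follows from sorting the variables of a monomial. For the second, we replace a long case analysis by one count of indices.
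\end{abstract}

\maketitle

\section*{Introduction}

The Rees algebra of an ideal gathers all of its powers in one ring and is the algebraic counterpart of a blowup. For ideals $I_1,\ldots,I_r$ of $S=\KK[x_1,\ldots,x_n]$, the same role is played by the multi-Rees algebra
\[
\mathcal R(I_1\oplus\cdots\oplus I_r)=S[I_1t_1,\ldots,I_rt_r]\subseteq S[t_1,\ldots,t_r].
\]
Its quotient by the variables of $S$ is the special fiber ring. One would like to know the defining equations of these algebras, and whether they are Koszul. A Gr\"obner basis of quadrics settles both questions.

Much is known for strongly stable ideals. De Negri \cite{D} found a quadratic Gr\"obner basis for the special fiber of an ideal with one Borel generator. DiPasquale, Francisco, Mermin, Schweig and Sosa \cite{DFMSS} did so for two Borel generators of the same degree, while three can force a cubic equation \cite[Example 1.3]{BC}. Herzog, Hibi and Vladoiu \cite[Theorem 5.1]{HHV} showed that the Rees algebra of an equigenerated strongly stable ideal is of fiber type: it is defined by the equations of its special fiber together with linear syzygies. For several ideals, DiPasquale and Jabbar Nezhad \cite{DJ} proved Koszulness when each has one Borel generator.

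Kara, Lin and Sosa Castillo \cite{KLS} went further with two theorems. The first extends the fiber type theorem to any number of ideals \cite[Theorem 3.2]{KLS}. The second gives a quadratic Gr\"obner basis, in the \emph{head and tail order}, for the special fiber of two ideals with two quadric Borel generators each \cite[Theorem 6.11]{KLS}. Together they show that $\mathcal R(I_1\oplus I_2)$ is Koszul for such a pair. We reprove both theorems at full strength (Theorems \ref{thm:fiber} and \ref{thm:ht}), using only strong stability and the division algorithm.

The shortest earlier proof of the first theorem that we know is due to Lin and Shen \cite[Theorem 2.5]{LS}. Following \cite{HHV}, they introduce a strong $\ell$-exchange property and use it to analyze the binomials of the defining ideal; the property must then be verified for strongly stable ideals. We keep their monomial order but need neither step. A standard monomial can be read off from its image, by the decomposition of Eliahou and Kervaire \cite{EK}. The saving here is modest, since their proof is already short.

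The main simplification concerns the second theorem, for which we know only the original proof. That proof first describes the standard monomials of a single ideal in two different orders \cite[Section 5]{KLS}. It then compares two standard monomials through three further lemmas and a case analysis of several pages \cite[Lemmas 6.15, 6.17, 6.19 and Proposition 6.20]{KLS}. We retain its opening move, the comparison of least variables, which also appears in \cite{DFMSS}. The individual exchanges we use, and the idea of counting indices, are found in \cite{KLS} as well. What is new is the choice of one threshold $h$ for which a single count settles the hard case (Lemma \ref{lem:key}). No description of the standard monomials and no separate treatment of a single ideal is then needed.

The paper is organized as follows. Section \ref{sec:prelim} fixes terminology. Section \ref{sec:fiber} proves the fiber type theorem, and Section \ref{sec:ht} proves the theorem on the head and tail order. Section \ref{sec:more}, which is not used in these proofs, records a limitation and a by-product of the method.

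\section{Preliminaries}\label{sec:prelim}

Let $S=\KK[x_1,\ldots,x_n]$, where $\KK$ is any field.

\begin{definition}
A monomial ideal $I\subseteq S$ is \emph{strongly stable} if $x_im/x_j\in I$ whenever $m\in I$ is a monomial, $x_j\mid m$ and $i<j$. We write $\MB(m_1,\ldots,m_g)$ for the smallest strongly stable ideal containing the monomials $m_1,\ldots,m_g$. If none of them can be omitted, they are its \emph{Borel generators}.
\end{definition}

\begin{notation}\label{not:general}
Let $I_1,\ldots,I_r$ be strongly stable ideals, where the minimal monomial generators $u_{l,k}$ of $I_l$ all have degree $\delta_l$. Put $R'=\KK[T_{l,k}]$ and $R=S[T_{l,k}]$, and consider the $S$-algebra map
\[
\varphi\colon R\longrightarrow S[t_1,\ldots,t_r],\qquad T_{l,k}\longmapsto u_{l,k}t_l .
\]
The defining ideal of $\mathcal R(I_1\oplus\cdots\oplus I_r)$ is $\mathcal L=\ker\varphi$. That of the special fiber is the toric ideal $T(I_1\oplus\cdots\oplus I_r)=\ker(\varphi|_{R'})$.
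\end{notation}

Given a monomial order and a set $\MG$ of nonzero polynomials, call a monomial a \emph{sink} if it is not divisible by the initial term of any element of $\MG$. Every divisor of a sink is a sink. The following criterion is standard; compare \cite[Chapter 5]{S} and \cite[Proposition 4.5]{DFMSS}.

\begin{lemma}\label{lem:sink}
Let $\psi$ be a $\KK$-algebra map of polynomial rings that sends monomials to monomials. A set $\MG\subseteq\ker\psi$ is a Gr\"obner basis of $\ker\psi$ if and only if distinct sinks have distinct images.
\end{lemma}

\begin{proof}
The remainder of an element of $\ker\psi$ on division by $\MG$ is a linear combination of sinks lying in $\ker\psi$. If distinct sinks have distinct images, it is zero. Conversely, if two distinct sinks have the same image, their difference is an element of $\ker\psi$ whose initial monomial is a sink, so $\MG$ is not a Gr\"obner basis.
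\end{proof}

\section{Strongly Stable Ideals and the Fiber Type Property}\label{sec:fiber}

In this section we adopt Notation \ref{not:general} and prove \cite[Theorem 3.2]{KLS}.

\begin{theorem}\label{thm:fiber}
Let $\MG'$ be a Gr\"obner basis of $T(I_1\oplus\cdots\oplus I_r)$ for a monomial order $\tau'$ on $R'$. Then $\tau'$ extends to a monomial order $\tau$ on $R$ for which
\[
\{\underline{x_iT_{l,k}}-x_jT_{l,k'} : i<j,\ x_iu_{l,k}=x_ju_{l,k'}\}\cup\MG'
\]
is a Gr\"obner basis of $\mathcal L$, the underlined terms being initial.
\end{theorem}

\begin{proof}
Let $\tau$ compare $x$-parts lexicographically, with $x_1>\cdots>x_n$, and break ties by $\tau'$. Let $mU$ be a sink, with $m\in S$ and $U\in R'$, and write $\varphi(U)=c\,t_1^{p_1}\cdots t_r^{p_r}$ with $c\in S$.

There are no $i<j$ with $x_i\mid m$ and $x_j\mid c$. Otherwise $x_j\mid u_{l,k}$ for some factor $T_{l,k}$ of $U$. By strong stability $x_iu_{l,k}/x_j$ is a generator of $I_l$, so $x_iT_{l,k}$ is an initial term dividing $mU$.

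Hence, when the variables of $mc$ are listed with multiplicity by increasing index, $c$ is the product of the first $\sum_l p_l\delta_l$ of them. So $\varphi(mU)$ determines $m$ and $\varphi(U)$. Since $U$ is a sink for $\MG'$, it is determined by $\varphi(U)$. Now apply Lemma \ref{lem:sink}.
\end{proof}

\section{Gr\"obner Bases for the Head and Tail Order}\label{sec:ht}

In this section we prove \cite[Theorem 6.11]{KLS}. We first recall the objects in its statement.

\begin{notation}
For $l=1,2$, let $I_l=\MB(x_{a_l}x_{b_l},x_{c_l}x_{d_l})$, where $c_l<a_l\le b_l<d_l$ and $d_1\le d_2$. Up to order, every pair of strongly stable ideals with two quadric Borel generators each has this form. For $u\le v$,
\[
x_ux_v\in I_l\iff (u\le a_l\text{ and }v\le b_l)\ \text{ or }\ (u\le c_l\text{ and }v\le d_l),
\]
and the implication from right to left holds for all $u,v$. We use two consequences freely: every quadric generator of $I_l$ has an index at most $a_l$, and if one of its indices exceeds $b_l$, then the other is at most $c_l$.

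We denote the variables of $R'$ by $T_{uv}=T_{vu}$ for $x_ux_v\in I_1$ and by $Z_{uv}=Z_{vu}$ for $x_ux_v\in I_2$. We do not assume $u\le v$ unless we say so. The \emph{factors} of a monomial of $R'$ are the variables dividing it. Factors and their indices are counted with multiplicity.
\end{notation}

\begin{definition}\label{def:ht}
Call $Z_{uv}$ \emph{short} if $u,v\le b_2$, and \emph{long} otherwise. Arrange the variables in three blocks:
\[
T\text{-variables}\ >\ \text{long variables}\ >\ \text{short variables}.
\]
Within a block, the variable with indices $u\le v$ is greater than the one with indices $u'\le v'$ if $v<v'$, or if $v=v'$ and $u<u'$. In particular, raising an index within a block makes a variable smaller. The \emph{head and tail order} \cite[Definition 6.3]{KLS} is the graded reverse lexicographic order for this ordering of the variables.
\end{definition}

\begin{notation}
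For variables $X,Y,X',Y'$, write $XY\to X'Y'$ if $\varphi(XY)=\varphi(X'Y')$ and $Y'$ is smaller than both $X$ and $Y$. Let $\MG$ be the set of the corresponding binomials $\underline{XY}-X'Y'$, whose initial terms are underlined. This is the set $\MG_1\cup\MG_2\cup\MG_3$ of \cite[Notation 6.5]{KLS}.

Most of our reductions exchange two indices between two factors. The factor receiving the smaller index remains a variable by strong stability, so only the other one has to be checked.
\end{notation}

\begin{theorem}\label{thm:ht}
For the head and tail order, $\MG$ is a Gr\"obner basis of $T(I_1\oplus I_2)$.
\end{theorem}

The proof rests on one lemma, which we prove at the end of the section.

\begin{lemma}\label{lem:key}
Let $V,V'\in R'$ be monomials with $\varphi(V)=\varphi(V')$. If $V$ is a sink with no short factor, then $V'$ has no short factor.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ht}]
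By Lemma \ref{lem:sink}, we must rule out distinct sinks $V,V'$ with the same image. After cancelling common factors, we may assume that they are coprime. They have equally many $T$-factors and equally many $Z$-factors, and by Lemma \ref{lem:key} one has a short factor if and only if the other does. So their least factors lie in the same block. Write these as $Y_{uv}$ and $Y_{u'v'}$, where $Y\in\{T,Z\}$, $u\le v$ and $u'\le v'$. By symmetry, assume $Y_{uv}>Y_{u'v'}$.

Suppose $v<v'$. Then $v'$ is an index of another factor of $V$. If $Y=T$, that factor would be smaller than $Y_{uv}$, so $Y=Z$. Now $Z_{uv'}$ is a variable in the block of $Z_{uv}$: we have $u\le a_2$ and $v'\le b_2$ in the short block, and $u\le c_2$ and $b_2<v'\le d_2$ in the long block. Exchange $v$ and $v'$.

Suppose $v=v'$ and $u<u'$. Since $x_{u'}x_v$ divides $\varphi(V)$, the variable $x_{u'}$ divides $\varphi(V/Y_{uv})$, so $u'$ is an index of another factor of $V$. Exchange $u$ and $u'$, which turns $Y_{uv}$ into $Y_{u'v'}$.

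In either case the exchange creates a variable smaller than every factor of $V$. Thus $V$ is not a sink, a contradiction.
\end{proof}

\begin{corollary}\label{cor:koszul}
If $I_1$ and $I_2$ are strongly stable ideals with two quadric Borel generators each, then $\mathcal R(I_1\oplus I_2)$ is Koszul, and every product $I_1^pI_2^q$ has a linear resolution.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:fiber} and \ref{thm:ht}, $\mathcal L$ has a Gr\"obner basis of quadrics. An algebra defined by such an ideal is Koszul \cite[Theorem 6.7]{EH}. If the multi-Rees algebra of equigenerated ideals is Koszul, then all products of these ideals have linear resolutions \cite[Theorem 3.4]{BC}.
\end{proof}

The idea behind Lemma \ref{lem:key} is as follows. A short factor would force the $T$-factors of $V'$ to carry more large indices than those of $V$. These indices need small partners, and a sink has none to spare.

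\begin{proof}[Proof of Lemma \ref{lem:key}]
Suppose that $V'$ has a short factor. Let $p$ and $q\ge1$ be the numbers of $T$-factors and of $Z$-factors, which are the same for $V$ and $V'$. Let $\alpha(k)$ and $\beta(k)$ count the indices less than $k$ in the $T$-factors and in the $Z$-factors of $V$, respectively. Define $\alpha'$ and $\beta'$ likewise for $V'$, so that $\alpha+\beta=\alpha'+\beta'$.

Let $Z_{ij}$, with $i\le c_2<b_2<j$, be the greatest $Z$-factor of $V$. Each $Z$-factor of $V$ has one index at most $c_2$ and one at least $j$. Each $Z$-factor of $V'$ has an index at most $b_2$, and a short one has two. So $\beta(k)=q<\beta'(k)$ for $b_2<k\le j$, and therefore
\begin{equation}\label{eq:count}
\alpha'(k)<\alpha(k)\qquad\text{for } b_2<k\le j .
\end{equation}
In particular $\alpha'(j)<2p$, so some $T$-factor of $V'$ has an index at least $j$. Hence $p\ge1$ and $j\le d_1$.

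Let $T_{sw}$, with $s\le w$, be the greatest $T$-factor of $V$. Since $V$ is a sink, the following hold.
\begin{enumerate}
\item[(a)] \emph{If $T_{uv}\mid V$ and $x_ux_j\in I_1$, then $b_2<v\le j$.} Otherwise $T_{uv}Z_{ij}\to T_{uj}Z_{iv}$, where $Z_{iv}$ exists because $i\le c_2$ and $v\le d_1\le d_2$. It follows that no $T$-factor of $V$ has an index $v>j$, as strong stability would then give $x_ux_j\in I_1$.
\item[(b)] \emph{If $T_{uv}\mid V/T_{sw}$, $h\in\{s,w\}$ and $x_hx_v\in I_1$, then $u\ge h$.} Otherwise exchanging $u$ and $h$ creates $T_{hv}<T_{uv}\le T_{sw}$.
\item[(c)] \emph{If $Z_{uv}\mid V$, then $u\ge i$.} Otherwise exchanging $u$ and $i$ creates $Z_{iv}<Z_{uv}\le Z_{ij}$.
\end{enumerate}
Put $h=s$ if $w\le b_2$, and $h=w$ if $w>b_2$.

\medskip
\textbf{Step 1:} \emph{We have $c_1<h\le a_1$ and $b_1<j$.}

Since $j\le d_1$, it suffices to show that $h\le a_1$ and $x_hx_j\notin I_1$. If $w\le b_2$, then $s\le a_1$, and $x_sx_j\notin I_1$ by (a).

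Let $w>b_2$, and recall that $w\le j$ by (a). Every $T$-factor of $V$ has an index at least $w$, so $\alpha'(w)<\alpha(w)\le p$ by \eqref{eq:count}. Thus some $T$-factor of $V'$ has both indices at least $w$, which gives $w\le a_1$. Suppose $x_wx_j\in I_1$. Then $s>b_2$ by (a). Also $x_wx_v\in I_1$ for all $v\le j$, so by (b) every index of the other $T$-factors of $V$ is at least $w$. Hence $\alpha(b_2+1)=0$, contrary to \eqref{eq:count}.

\medskip
\textbf{Step 2:} \emph{Let $e$ count the indices greater than $b=\max\{b_1,b_2\}$ in the $T$-factors of $V$. Then $\alpha'(c_1+1)\ge e+1$, while the $T$-factors of $V/T_{sw}$ have at most $e$ indices less than $h$.}

By Step 1 we have $b<j$, so \eqref{eq:count} applies to $k=b+1$. It shows that the $T$-factors of $V'$ have at least $e+1$ indices greater than $b$. Each of these is paired with an index at most $c_1$, which proves the first claim.

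Now let $T_{uv}\mid V/T_{sw}$ with $u<h$. By (b) we have $x_hx_v\notin I_1$, so $v>b_1$ because $h\le a_1$. Then $u\le c_1$, so $x_ux_j\in I_1$, and (a) gives $v>b_2$. Thus each such $u$ is paired with an index greater than $b$, which proves the second claim.

\medskip
\textbf{Step 3:} \emph{Both values of $h$ lead to a contradiction.}

If $w>b_2$, then $h=w$, and $T_{sw}$ has at most one index less than $h$. By Steps 1 and 2,
\[
\alpha(w)\le e+1\le\alpha'(c_1+1)\le\alpha'(w),
\]
contrary to \eqref{eq:count}.

If $w\le b_2$, then $h=s$, and $T_{sw}$ has no index less than $h$. For $c_1<k\le s$, Step 2 gives $\alpha(k)\le e<\alpha'(k)$, and hence
\[
\beta'(k)<\beta(k)\le q .
\]
Taking $k=c_1+1$, we see that some $Z$-factor of $V$ has an index at most $c_1$. So $i\le c_1$ by (c), and $T_{ij}$ is a variable. Taking $k=s$, we see that some $Z$-factor of $V'$ has both indices at least $s$. So $s\le a_2$, and $Z_{sw}$ is a short variable. But then $T_{sw}Z_{ij}\to T_{ij}Z_{sw}$, and $V$ is not a sink.
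\end{proof}

\section{Koszulness of Larger Collections}\label{sec:more}

In this section we ask how far the argument extends. Lemma \ref{lem:key} and Theorem \ref{thm:ht} can fail when $I_1$ has a third Borel generator, as the monomials of \cite[Example 4.1]{KLS} show.

\begin{example}
Let $I_1=\MB(x_3^2,x_2x_4,x_1x_5)$ and $I_2=\MB(x_3^2,x_2x_5)$, with the order of Definition \ref{def:ht}. The monomial $V=T_{33}T_{14}Z_{25}$ has the same image as the smaller monomial $T_{24}T_{15}Z_{33}$. However, $T_{33}T_{14}$ and $T_{33}Z_{25}$ share their images with no other monomial, and $T_{14}Z_{25}$ shares its image only with the greater monomials $T_{15}Z_{24}$ and $T_{24}Z_{15}$. So $V$ is a sink for the set of all quadratic binomials of $T(I_1\oplus I_2)$.
\end{example}

On the other hand, the comparison of least factors lets us adjoin an ideal with one Borel generator of any degree. The exchange below is essentially that of \cite[Lemma 5.1]{DFMSS}.

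\begin{proposition}\label{prop:principal}
Adopt Notation \ref{not:general}, and let $J=\MB(x_{e_1}\cdots x_{e_d})$ with $e_1\le\cdots\le e_d$. If $T(I_1\oplus\cdots\oplus I_r)$ has a quadratic Gr\"obner basis, then so does $T(I_1\oplus\cdots\oplus I_r\oplus J)$.
\end{proposition}

\begin{proof}
The minimal generators of $J$ are the monomials $m=x_{i_1}\cdots x_{i_d}$ with $i_1\le\cdots\le i_d$ and $i_k\le e_k$ for all $k$. Order their variables by $Y_m>Y_{m'}$ if $i_k<i'_k$ at the last position $k$ where the indices differ. Compare monomials by the graded reverse lexicographic order on their $Y$-parts, and break ties by the given order on $R'$. Add all quadratic binomials of the new toric ideal to the given basis.

Let $V\ne V'$ be coprime sinks with the same image. By Lemma \ref{lem:sink} applied to the given basis, they have $Y$-factors. Let $Y_m$ and $Y_{m'}$ be the least ones, say $Y_m>Y_{m'}$, with $k$ as above. The variable $x_{i'_k}$ has a larger exponent in $m'$ than in $m$, so it divides the image of another factor of $V$. Exchanging $i_k$ and $i'_k$ turns $Y_m$ into a smaller $Y$-variable, since $i'_k\le e_k$. Thus $V$ is not a sink, and Lemma \ref{lem:sink} finishes the proof.
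\end{proof}

The toric ideal of a strongly stable ideal with two Borel generators of the same degree has a quadratic Gr\"obner basis \cite{DFMSS}. Starting from one such ideal, or from a pair as in Corollary \ref{cor:koszul}, we may therefore adjoin any number of ideals with one Borel generator. By Proposition \ref{prop:principal} and Theorem \ref{thm:fiber}, the multi-Rees algebra remains Koszul. The remaining cases of \cite[Question 6.22]{KLS} would follow from a positive answer to the next question.

\begin{question}
Let $I_1$ have two Borel generators, both quadric or both cubic, and let $I_2$ have two cubic Borel generators. Does $T(I_1\oplus I_2)$ have a quadratic Gr\"obner basis?
\end{question}

\begin{thebibliography}{10}

\bibitem{BC} W. Bruns and A. Conca, \emph{Linear resolutions of powers and products}, in Singularities and Computer Algebra, Springer, 2017; arXiv:1602.07996.

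\bibitem{D} E. De Negri, \emph{Toric rings generated by special stable sets of monomials}, Math. Nachr. \textbf{203} (1999), 31--45.

\bibitem{DFMSS} M. DiPasquale, C. A. Francisco, J. Mermin, J. Schweig and G. Sosa, \emph{The Rees algebra of a two-Borel ideal is Koszul}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1706.07462.

\bibitem{DJ} M. DiPasquale and B. Jabbar Nezhad, \emph{Koszul multi-Rees algebras of principal $L$-Borel ideals}, J. Algebra \textbf{581} (2021); arXiv:2008.09565.

\bibitem{EK} S. Eliahou and M. Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra \textbf{129} (1990), 1--25.

\bibitem{EH} V. Ene and J. Herzog, \emph{Gr\"obner Bases in Commutative Algebra}, Graduate Studies in Mathematics 130, American Mathematical Society, 2012.

\bibitem{HHV} J. Herzog, T. Hibi and M. Vladoiu, \emph{Ideals of fiber type and polymatroids}, Osaka J. Math. \textbf{42} (2005), 807--829.

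\bibitem{KLS} S. Kara, K.-N. Lin and G. Sosa Castillo, \emph{Multi-Rees algebras of strongly stable ideals}, arXiv:2012.15447.

\bibitem{LS} K.-N. Lin and Y.-H. Shen, \emph{Blowup algebras of $n$-dimensional Ferrers diagrams}, Proc. Amer. Math. Soc. \textbf{153} (2025), 2269--2282; arXiv:2502.01917.

\bibitem{S} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, American Mathematical Society, 1996.

\end{thebibliography}

\end{document}
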